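\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal J}
\newcommand{\FF}{\mathcal F}
\newcommand{\Pos}{\mathcal P}

\begin{document}

\title[The generic gonality on Enriques surfaces]{The generic gonality of curves on
Enriques surfaces: \\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Knutsen and Lopez determined the gonality of a general curve in a complete linear system on an
Enriques surface. We give a short proof of their formula, for all Enriques surfaces and in all
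genera. A pencil of unexpectedly low degree on the curve is extended to a pencil of least degree
on the surface, and is then excluded by one count of parameters. Neither Bogomolov instability
nor a classification of line bundles is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $C$ be a smooth curve on a smooth complex projective surface $S$. Every pencil on $S$ with
finite base locus cuts out a linear series on $C$, and one expects the pencils of low degree on
$C$ to come from pencils of low degree on $S$. On K3 surfaces this was made precise with vector
bundles by Lazarsfeld \cite{la}, Green and Lazarsfeld \cite{gl}, and Donagi and Morrison
\cite{dm}. On Enriques surfaces, where these methods were applied by Zube \cite{zu}, the gonality
need not be constant in a linear system, as it may drop on curves through the base points of a
pencil on $S$. Its value on the general curve depends on two numerical functions, taken from
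\cite{cd} and \cite{kl1} respectively.

\begin{defn}
For a line bundle $L$ with $L^2>0$ on an Enriques surface $S$, put
\begin{align*}
\phi(L) &= \min\{ |F.L| \; : \; F \in \Pic S,\ F^2=0,\ F \not\equiv 0 \},\\
\mu(L) &= \min\{ B.L-2 \; : \; B \in \Pic S \mbox{ effective},\ B^2=4,\ \phi(B)=2,\
B \not\equiv L \}.
\end{align*}
\end{defn}

The purpose of this article is to give a short proof of the following result.

\begin{bthm}[Knutsen--Lopez \cite{kl1}]
\label{main}
Let $S$ be an Enriques surface and let $L$ be a line bundle on $S$ with $L^2>0$ such that $|L|$ is
nonempty and has no base components. A general curve $C \in |L|$ satisfies
\[ \gon(C) = \min\Big\{ 2\phi(L),\ \mu(L),\ \Big\lfloor \frac{L^2}{4} \Big\rfloor + 2 \Big\}. \]
\end{bthm}

The argument also yields the inequalities of \cite[Cor.2]{kl1}.

\begin{bcor}
\label{vargon}
If $m$ is the minimum in Theorem {\rm \ref{main}}, then $m-2 \leq \gon(C) \leq m$ for every smooth
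$C \in |L|$.
\end{bcor}

The difficult half of Theorem \ref{main} is the lower bound. In \cite{kl1} a $g^1_k$ violating it
is lifted to $S$ by an instability argument when $L^2 \geq 4k$, and with the help of Kim's work on
exceptional bundles \cite{ki} when $L^2=4k-2$. The lift is studied through an incidence
correspondence over a Hilbert scheme and the vanishing theorem of \cite{klvan}. The values
$L^2=4k-2$ and $4k-4$ then leave a list of seventeen cases, whose treatment relies on a
classification of the line bundles with $\mu(L)<2\phi(L)$ and of those with
$L^2 \leq \phi(L)^2+\phi(L)-2$. The later papers \cite{kl2} on the Clifford index and \cite{rz} on
the varieties $W^1_d$ take Theorem \ref{main} as an input, and we know of no other proof of it.

The proof below uses none of these tools. Suppose that $C$ has a $g^1_k$ with $k$ smaller than
predicted. Riemann--Roch shows that it is cut out by a pencil in some $|M|$ with $M.L$ small, and
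we choose such an $M$ \emph{of least degree}. The new point, Proposition \ref{extend}, is that
this single choice forces
\[ h^1(L-M)=0 \quad \mbox{and} \quad h^0(K_S+2M-L) \leq 1, \]
and forces $C$ to contain all the base points of the pencil but at most one. This holds whatever
the sign of $L^2-4k$, and whether or not $S$ contains smooth rational curves. The two displayed
conditions are just what is needed to see that such curves do not fill up $|L|$ (Proposition
\ref{count}). The only special cases that remain are $L^2=4$ and a few lines about the lattice
$E_8$ in Lemma \ref{balanced}.

Several ingredients are adapted from \cite{kl1}, and are proved here in the form we need. They are
the upper bound \cite[Lemma 5.1]{kl1}, the descent in Lemma \ref{descent}
\cite[Lemma 4.7]{kl1}, the use of an Euler characteristic to lift a pencil
\cite[Lemma 3.2]{kl1}, and the idea of counting the curves through a base scheme
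\cite[Prop.4.6]{kl1}. Maximal divisors are also chosen in some individual cases of
\cite[\S 5]{kl1}. The two classifications mentioned above, which tell which of the three terms
attains the minimum, are neither used nor reproved.

\section{Line bundles on Enriques surfaces}
\label{basic}

We work over $\mathbb C$. Throughout, $S$ is an Enriques surface, $H$ is a fixed ample line bundle
on $S$, and $L$ is as in Theorem \ref{main}; in particular $L$ is nef. We abbreviate
\[ \phi=\phi(L), \qquad m=\min\{2\phi,\ \mu(L),\ \lfloor L^2/4 \rfloor+2\}. \]

\begin{defn}
The symbols $\sim$ and $\equiv$ stand for linear and numerical equivalence. For line bundles,
$D \geq D'$ means that $D-D'$ is effective, and $D>0$ that $D$ is effective and nontrivial. We set
\[ \Pos=\{D \in \Pic S \; : \; D>0,\ D^2 \geq 0\}. \]
A class $F \not\equiv 0$ is {\bf isotropic} if $F^2=0$. A {\bf half-fibre} is a nef isotropic
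element of $\Pos$ that is primitive in $\Num S$.
\end{defn}

Recall that $\Num S$ is even and unimodular of signature $(1,9)$, that
$\chi(D)=\frac12 D^2+1$, and that $h^2(D)=0$ for $D>0$. We use the following standard facts.

\begin{itemize}
\item[(F1)] If $D,D' \in \Pos$, then $D.D' \geq 0$, with strict inequality if $D^2>0$. If
$D^2 \geq 0$ and $D.D'>0$ for some $D' \in \Pos$, then $D \in \Pos$. (This is the Hodge index
theorem together with Riemann--Roch.)
\item[(F2)] If $D^2>0$, then $\phi(D)^2 \leq D^2$ \cite[Cor.2.7.1]{cd}.
\item[(F3)] If $E$ is a half-fibre, then $h^0(E)=1$, $h^1(E)=0$ and $|2E|$ is a base-point free
genus one pencil \cite[\S\S 3.1--3.2]{cd}.
\item[(F4)] Let $D>0$ have no base components. Either $D^2>0$ and $h^1(D)=0$, or $D \sim 2rE$ for
a half-fibre $E$ and $h^0(D)=r+1$ \cite[Cor.3.1.3, Prop.3.1.4]{cd}.
\item[(F5)] Let $D$ be nef with $D^2>0$. If $\phi(D) \geq 2$, then $|D|$ is base-point free. If
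$\phi(D)=1$ and $|D|$ has no base components, then it has two distinct base points. In both cases
its general member is smooth and irreducible \cite[Prop.3.1.4, Prop.3.1.6, Thm.4.4.1]{cd}.
\end{itemize}

If $D \in \Pos$ and $D^2>0$, then by (F1) there is an isotropic $F \in \Pos$ with $F.D=\phi(D)$.
We say that $F$ \emph{computes} $\phi(D)$. The next lemma is well known.

\begin{lemma}
\label{split}
\begin{itemize}
\item[(a)] If $D \in \Pos$, $D^2>0$ and $F$ computes $\phi(D)$, then $D-F \in \Pos$. Moreover
$(D-F)^2>0$ unless $(D^2,\phi(D))=(2,1)$ or $(4,2)$.
\item[(b)] If $D \in \Pos$, then $D \geq E$ for a half-fibre $E$. In particular $D.L \geq \phi$.
\item[(c)] If $h^0(D) \geq 2$, then $D \geq E_1+E_2$ for two half-fibres, possibly equal. In
particular $D.L \geq 2\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $(D-F)^2=D^2-2\phi(D)$, $D^2 \geq \max\{2,\phi(D)^2\}$ and $(D-F).F>0$. Apply (F1).

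(b) Choose $E \in \Pos$ with $E \leq D$ and $E.H$ minimal. It is not a sum of two elements of
$\Pos$, so it is primitive and, by (a), isotropic. An irreducible curve $R$ with $R.E<0$ would
have $R^2=-2$ and $E-R \in \Pos$. Hence $E$ is nef.

(c) By (F4) and (a), the moving part of $|D|$ is a sum of two elements of $\Pos$. Apply (b).
\end{proof}

\subsection{Two results on decompositions of $L$}

The first one accounts for the three terms in Theorem \ref{main}.

\begin{lemma}
\label{descent}
If $L \sim M+N$ with $M,N \in \Pos$, $M^2>0$ and $N^2>0$, then $M.N+2 \geq m$.
\end{lemma}

\begin{proof}
We may take such a decomposition with $M.N$ minimal, and assume that $M.L \leq N.L$. If
$(N-M)^2 \leq 0$, then $M.N \geq L^2/4$ and we are done. Otherwise $N-M \in \Pos$ has positive
square. Let $F$ compute $\phi(M)$. By (F1),
\[ (M-F).(N+F)=M.N-F.(N-M)<M.N. \]
As $(N+F)^2>0$, minimality and Lemma \ref{split}(a) leave only $(M^2,\phi(M))=(2,1)$ or $(4,2)$.
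In the first case $M.N+2=M.L \geq 2\phi$ by Lemma \ref{split}(c). In the second
$M.N+2=M.L-2 \geq \mu(L)$.
\end{proof}

The second one will provide a first extension of a pencil from a curve to $S$.

\begin{lemma}
\label{balanced}
If $L^2 \geq 6$, there are line bundles $X$ and $Y$ with $L \sim X+Y$ and
\[ X.Y<\frac{L^2}{4}+1, \qquad X.L \geq m-2, \qquad Y.L \geq m-2. \]
\end{lemma}

\begin{proof}
Since $t<t^2/4+1$ for $t \neq 2$, (F2) gives
\begin{equation}
\label{eq:phi}
\phi(D)<\frac{D^2}{4}+1 \quad \mbox{whenever } D^2>4.
\end{equation}
Note also that any isotropic $X$ with $m-2 \leq X.L<L^2/4+1$ will do, because then $Y=L-X$ has
$X.Y=X.L \leq Y.L$.

Let $F$ compute $\phi$. If $\phi \geq m-2$, take $X=F$. Assume then that $\phi \leq m-3$. By the
definition of $m$, this implies $\phi \geq 3$ and $L^2 \geq 4\phi+4$. Thus $D=L-2F$ has
$D^2=L^2-4\phi \geq 4$ and $D.F=\phi$, so $D \in \Pos$.

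If $D^2>4$, let $F'$ compute $\phi(D)$, and take $X=F+F'$ and $Y=F+(D-F')$. By Lemma \ref{split}
both $X.L$ and $Y.L$ are at least $2\phi$, and by \eqref{eq:phi}
\[ X.Y=\phi+\phi(D)<\phi+\frac{D^2}{4}+1=\frac{L^2}{4}+1. \]

If $D^2=4$, then $\phi^2 \leq L^2=4\phi+4$, so $\phi=3$ or $4$. It is enough to find an isotropic
$X$ with $X.L=L^2/4=\phi+1$. As $F$ is primitive, there is an isotropic class $G$ with $F.G=1$.
The orthogonal complement of $F$ and $G$ is $E_8(-1)$; we write $(\ ,\ )$ and $|\ |$ for the
positive definite form and the length on $E_8$. Write $L \equiv bF+\phi G+w$ with $w \in E_8$. For
every $v \in E_8$ the class $G_v=\frac12|v|^2F+G+v$ is isotropic, and
\begin{equation}
\label{eq:e8}
2\phi \; G_v.L=L^2+|w-\phi v|^2.
\end{equation}
Every point of $E_8 \otimes \mathbb R$ is within distance $1$ of $E_8$ \cite[Ch.4, \S 8.1]{cs}, so
we can choose $v$ such that $u=w-\phi v$ has $|u| \leq \phi$. Then
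$\phi \leq G_v.L \leq (\phi+2)^2/(2\phi)<5$, and $X=G_v$ works unless $G_v.L=\phi$. In that case
\eqref{eq:e8} gives $|u|^2=2$ if $\phi=3$ and $|u|^2=12$ if $\phi=4$. It also gives
$G_{v+r}.L=2\phi-(u,r)$ for every root $r$, so we need a root with $(u,r)=\phi-1$.

For $\phi=3$ take $r=u$. For $\phi=4$, the usual coordinates of $u$ are, up to order and signs,
\[ (3,1^3,0^4), \quad (2^2,1^4,0^2), \quad \tfrac12(5,3^2,1^5), \quad \tfrac12(3^5,1^3) \quad
\mbox{or} \quad (2^3,0^5), \]
where exponents denote repetition. We get $(u,r)=3$ from a root $\pm e_i \pm e_j$ in the first
four cases, and from a root $\frac12(\pm1,\ldots,\pm1)$ in the last.
\end{proof}

\section{Extending a pencil from the curve to the surface}
\label{extension}

\begin{defn}
By a {\bf pencil} in a line bundle $M$ on $S$ we mean a two-dimensional subspace
$V=\langle s_0,s_1 \rangle \subseteq H^0(M)$ whose base scheme $W=\{s_0=s_1=0\}$ is finite. For
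$C \in |L|$ we put
\[ \ell(V,C)=\length(W)-\length(W \cap C) \geq 0. \]
\end{defn}

Thus $W$ is a local complete intersection of length $M^2$, with Koszul resolution
\begin{equation}
\label{eq:koszul}
0 \longrightarrow \OO_S \longrightarrow \OO_S(M)^{\oplus 2} \longrightarrow \II_W(2M)
\longrightarrow 0,
\end{equation}
where the surjection is $(t_0,t_1) \mapsto t_0s_1-t_1s_0$.

\begin{lemma}
\label{cb}
If $\ell(V,C)=1$, there is a point $p \in W$ with the following properties:
\begin{itemize}
\item[(a)] the scheme $W \cap C$ depends only on $W$ and $p$;
\item[(b)] for an effective divisor $\Gamma$, one has $W \subset C+\Gamma$ if and only if
$p \in \Gamma$;
\item[(c)] $p$ lies on every $\Gamma \in |K_S+2M-L|$.
\end{itemize}
\end{lemma}

\begin{proof}
The equation of $C$ generates an ideal of length one in $\OO_W$. It is supported at a point $p$
and its annihilator is the maximal ideal of $p$, which gives (b). As $\OO_{W,p}$ is Gorenstein,
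this ideal is the socle, which gives (a). Since the middle term of \eqref{eq:koszul} is locally
free, $W$ has the Cayley--Bacharach property: a member of $|K_S+2M|$ containing a subscheme of $W$
of colength one contains $W$ \cite[Thm.5.1.1]{hl}. Applied to $C+\Gamma$, this gives (c).
\end{proof}

We come to the main step of the proof. The curve is not assumed to be general.

\begin{prop}
\label{extend}
Suppose that $L^2 \geq 6$ and that $C \in |L|$ is a smooth curve of gonality $k<m$. Then there are
a line bundle $M$ and a pencil $V$ in $M$ such that
\begin{itemize}
\item[(a)] $M^2>0$ and $L-M>0$;
\item[(b)] $\ell(V,C) \leq 1$ and $h^1(L-M)=0$;
\item[(c)] $h^0(K_S+2M-L) \leq 1$.
\end{itemize}
\end{prop}

\begin{proof}
The curve $C$ is connected of genus $\frac12L^2+1$. We have $2 \leq k<2\phi$, $k \leq L^2/4+1$ and
$m \geq 3$. Let $A$ be a line bundle of degree $k$ on $C$ with two independent sections $a_0,a_1$.
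They have no common zero, so we can form the Lazarsfeld--Mukai kernel bundle \cite{la}
\[ 0 \longrightarrow \FF \longrightarrow \OO_S^{\oplus 2} \xrightarrow{\ (a_1,-a_0)\ } A
\longrightarrow 0. \]
It is locally free of rank two with determinant $-L$, whence $\FF^* \cong \FF(L)$. A section of
$\FF(M)$ is a pair $s_0,s_1 \in H^0(M)$ such that $s_0a_1=s_1a_0$ on $C$.

For $X$ and $Y$ as in Lemma \ref{balanced}, Riemann--Roch on $S$ and on $C$ gives
\[ \chi(\FF(X))=(X^2+2)-\Big(k+X.L-\frac{L^2}{2}\Big)=\frac{L^2}{2}+2-k-X.Y>0. \]
By Serre duality $h^2(\FF(X))=h^0(\FF(Y+K_S))$. So $M=X$ or $M=Y+K_S$ satisfies
\begin{equation}
\label{eq:M}
H^0(\FF(M)) \neq 0 \quad \mbox{and} \quad (L-M).L \geq m-2.
\end{equation}
All line bundles satisfying \eqref{eq:M} are effective. \emph{Choose one with $M.H$ minimal}, and
put $N=L-M$. Since $L$ is nef,
\begin{equation}
\label{eq:min}
H^0(\FF(M'))=0 \quad \mbox{whenever } M' \equiv M-\Delta \mbox{ with } \Delta>0.
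\end{equation}

Let $(s_0,s_1)$ be a nonzero section of $\FF(M)$. As $N.L>0$, no nonzero section of $M$ vanishes
on $C$. Hence $(s_0,s_1)_{|C}=(\tau a_0,\tau a_1)$ for a nonzero section $\tau$ of $M_{|C}-A$. In
particular $s_0$ and $s_1$ are independent, and by \eqref{eq:min} they do not both vanish on a
curve. So they span a pencil $V$ in $M$. Its base scheme $W$ meets $C$ in the divisor of $\tau$,
which has degree $M.L-k$. Therefore
\begin{equation}
\label{eq:ell}
\ell:=\ell(V,C)=M^2-(M.L-k)=k-M.N.
\end{equation}

\smallskip
\noindent {\it Proof of} (a). By \eqref{eq:ell}, Lemma \ref{split}(c) and \eqref{eq:M},
\begin{equation}
\label{eq:squares}
M^2 \geq 2\phi-k+\ell>0 \quad \mbox{and} \quad N^2=N.L-M.N \geq m-2-k+\ell \geq \ell-1.
\end{equation}
As $N^2$ is even and $N.L>0$, we get $N \in \Pos$.

\smallskip
\noindent {\it Proof of} (b). Suppose that $\ell+2h^1(N) \geq 2$. Then
$h^0(N)=\frac12N^2+1+h^1(N) \geq 2$ by \eqref{eq:squares}. The moving part $N_0$ of $|N|$ has
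$h^0(N_0)=h^0(N)$ and $N_0.L \leq N.L$, so that
\begin{equation}
\label{eq:cliff}
N_0.L-2h^0(N_0)+4 \ \leq \ M.N+2-2h^1(N) \ = \ k+2-\ell-2h^1(N) \ \leq \ k.
\end{equation}
We apply (F4) to $N_0$. If $N_0 \sim 2rE$, the left side of \eqref{eq:cliff} is at least
$2r(\phi-1)+2 \geq 2\phi>k$, which is absurd. So $N_0^2>0$ and $h^1(N_0)=0$, and \eqref{eq:cliff}
reads $M_0.N_0+2 \leq k$, where $M_0=L-N_0 \geq M$. But then
$M_0^2=M_0.L-M_0.N_0 \geq 2\phi-k+2>0$, and Lemma \ref{descent} gives $m \leq k$, a contradiction.

\smallskip
\noindent {\it Proof of} (c). Suppose that $h^0(K_S+2M-L) \geq 2$. By Lemma \ref{split}(c) there
is a divisor
\[ \Gamma=E_1+E_2+\Gamma' \in |K_S+2M-L| \]
with $E_1,E_2$ half-fibres and $\Gamma'$ effective. We claim that, after possibly exchanging $E_1$
and $E_2$, the divisor $C+\Gamma-E_1$ contains $W$. If $\ell=0$, already $C$ does. If $\ell=1$,
the point $p$ of Lemma \ref{cb} lies on $\Gamma$, hence on $\Gamma-E_1$ or on $\Gamma-E_2$, and
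Lemma \ref{cb}(b) proves the claim.

We now argue as in Noether's $AF+BG$ theorem. Twist \eqref{eq:koszul} by $K_S-E_1$. Since
$h^1(K_S-E_1)=h^1(E_1)=0$, the equation of $C+\Gamma-E_1$ can be written as
\[ t_0s_1-t_1s_0 \quad \mbox{with} \quad t_0,t_1 \in H^0(M+K_S-E_1). \]
Restricting to $C$ and dividing by $\tau$, we find $t_0a_1=t_1a_0$. So $(t_0,t_1)$ is a nonzero
section of $\FF(M+K_S-E_1)$, contradicting \eqref{eq:min}.
\end{proof}

\section{Base points of pencils on a general curve}
\label{counting}

In this section we show that the pencils found in Proposition \ref{extend} occur only for special
curves in $|L|$.

\begin{prop}
\label{count}
Suppose that $|L|$ is base-point free. Let $M$ be a line bundle with $M^2>0$, $h^1(L-M)=0$ and
$e:=h^0(K_S+2M-L) \leq 1$. Then a general $C \in |L|$ satisfies $\ell(V,C) \geq 2$ for all pencils
$V$ in $M$.
\end{prop}

\begin{proof}
We may assume that there is a pencil in $M$, so that $|M|$ has no base components. If
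$\phi(M)=1$, then $|M|$ has two base points by (F5). They lie in the base scheme of every $V$, and
a general $C$ misses both, so we are done.

Otherwise $|M|$ is base-point free. By (F4) we have $h^0(M)=\frac12M^2+1$, so the pencils in $M$
form an open subset $\mathbb G$ of a Grassmannian of dimension $M^2-2$. For $V \in \mathbb G$ with
base scheme $W$, the sequence \eqref{eq:koszul} twisted by $L-2M$ gives
\[ h^1(\II_W(L)) \leq 2h^1(L-M)+h^2(L-2M)=e. \]
Hence $W$ imposes at least $M^2-e$ conditions on $|L|$, and a subscheme of colength one in $W$
imposes at least $M^2-e-1$.

It follows that the pairs $(V,C) \in \mathbb G \times |L|$ with $\ell(V,C)=0$ form a family of
dimension at most
\[ (M^2-2)+\dim|L|-(M^2-e)<\dim|L|. \]

Consider next the pairs with $\ell(V,C)=1$. If $e=1$, then by Lemma \ref{cb}(c) the base scheme of
$V$ meets the unique member of $|K_S+2M-L|$. This is a proper closed condition on $\mathbb G$,
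because $|M|$ is base-point free. So, for either value of $e$, the pencil $V$ moves in dimension
at most $M^2-2-e$. For fixed $V$ there are finitely many possibilities for $W \cap C$, by Lemma
\ref{cb}(a). These pairs therefore form a family of dimension at most
\[ (M^2-2-e)+\dim|L|-(M^2-e-1)<\dim|L|. \]
Neither family dominates $|L|$.
\end{proof}

\section{The proof of Theorem \ref{main}}
\label{sec:mainproof}

\begin{lemma}
\label{upper}
Every smooth $C \in |L|$ has $\gon(C) \leq m$.
\end{lemma}

\begin{proof}
A curve of genus $g$ has gonality at most $\lfloor (g+3)/2 \rfloor$ \cite[Thm.V.1.1]{acgh}, which
here equals $\lfloor L^2/4 \rfloor+2$. By Lemma \ref{split}(b) some half-fibre $E$ computes
$\phi$, and $|2E|$ gives a map $C \to \PP^1$ of degree $2\phi$.

Now let $B$ be as in the definition of $\mu(L)$ and put $d=B.L$. We must show that
$\gon(C) \leq d-2$, and may assume that $d-2<\lfloor L^2/4 \rfloor+2$. Together with the Hodge
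index theorem, this gives
\[ 4d-12 \leq L^2 \leq d^2/4. \]
By repeated use of Lemma \ref{split}(a), $L$ is a sum of at least two isotropic elements of
$\Pos$, so $d \geq 2\phi(B)=4$. If $d=4$, then $L^2=4$ and equality in the Hodge index theorem
gives $B \equiv L$, which is excluded. Hence $d \geq 5$ and $L^2>d$. Thus $h^0(B-L)=0$, and since
$h^0(B) \geq 3$ we obtain a $g^2_d$ on $C$. It does not embed $C$ as a plane curve of degree $d$,
for otherwise $L^2=d(d-3)>d^2/4$. So some effective divisor of degree two imposes at most one
condition on it, and subtracting that divisor leaves a $g^1_{d-2}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{main}}]
By Lemma \ref{upper} it remains to prove that $\gon(C) \geq m$ for general $C$. This is clear if
$\phi=1$, as $C$ is not rational. So let $\phi \geq 2$. Then $L^2 \geq 4$, and $|L|$ and $|L+K_S|$
are base-point free by (F5).

Suppose that $L^2 \geq 6$. Only finitely many line bundles $M$ satisfy $M>0$ and $L-M>0$, since
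they are effective with $M.H<L.H$. So a general $C$ satisfies the conclusion of Proposition
\ref{count} for all those among them that fulfil its hypotheses. By Proposition \ref{extend}, such
a curve cannot have gonality less than $m$.

Suppose finally that $L^2=4$. Then $m \leq 3$, and we must see that the general $C$, of genus $3$,
is not hyperelliptic. This is known \cite[\S 4.5]{cd}, and a classical argument proves it quickly.
Let $f,f':S \to \PP^2$ be the generically finite morphisms given by $|L|$ and $|L+K_S|$. Then $f'$
restricts to the canonical map on each smooth $C$. Assume that the general $C$ is hyperelliptic,
and take a general pair $(x,C)$ with $x \in C$. The conjugate $x'$ of $x$ on $C$ lies in the
finite set $f'^{-1}(f'(x))$, which does not depend on $C$. As $C$ is general among the curves of
$|L|$ through $x$, it contains only those points of this set that lie on all such curves. Hence
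$f(x')=f(x)$. So $f_{|C}$ factors through the $g^1_2$, and $L_{|C} \sim 2g^1_2 \sim K_C$. This is
impossible, because $h^0(L_{|C})=h^0(L)-1=2$.
\end{proof}

\section{The gonality of an arbitrary smooth curve in the linear system}
\label{sec:mingon}

\begin{proof}[Proof of Corollary {\rm \ref{vargon}}]
The upper bound is Lemma \ref{upper}. Suppose that $k=\gon(C) \leq m-3$. Then $m \geq 5$, so
$L^2 \geq 12$, and the proof of Proposition \ref{extend} provides a decomposition $L \sim M+N$
with $M,N \in \Pos$. By \eqref{eq:squares} both $M^2$ and $N^2$ are positive. Now \eqref{eq:ell}
and Lemma \ref{descent} give $k \geq M.N \geq m-2$, a contradiction.
\end{proof}

\end{document}
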